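\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\V}{\mathcal V}
\newcommand{\w}{\omega}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\St}{\mathrm{St}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\title{Paracompact $k$-semistratifiable spaces are super}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A space is {\em super} if it has a closed $k$-network in which any finitely many pairwise intersecting sets have a common point; families with this intersection property are called {\em binary}. Banakh, Koszto\l owicz and Turek proved that collectionwise normal $\aleph$-spaces are super. We extend their theorem to all paracompact $k$-semistratifiable spaces, and show that the binary $k$-network can be made to consist of compact sets. In particular, all stratifiable spaces are super, among them all CW-complexes and all closed images of metrizable spaces. The same construction gives a binary base in every stratifiable space and a binary $\sigma$-discrete base in every metrizable space. The last result solves a problem of Banakh, Koszto\l owicz and Turek.
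\end{abstract}
\maketitle

\section{Introduction}

Following de Groot \cite{JdG}, a space is called {\em supercompact} if it has a subbase such that each cover by subbasic sets can be reduced to two of its members. Strok and Szyma\'nski \cite{StSz} showed that compact metrizable spaces have this property; other proofs are due to Mills \cite{Mills}, van Douwen \cite{Douwen} and D\c ebski \cite{Dem}. Not every compact Hausdorff space is supercompact \cite{Bell}.

All spaces in this paper are Hausdorff. A family $\N$ of subsets of a space $X$ is
\begin{itemize}
\item a {\em $k$-network} if, whenever $K\subset V$ with $K$ compact and $V$ open, some finite union of members of $\N$ contains $K$ and is contained in $V$;
\item {\em linked} if any two of its members (not necessarily distinct) meet;
\item {\em binary} if each finite nonempty linked subfamily of $\N$ has a common point.
\end{itemize}
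For compact spaces, supercompactness is equivalent to the existence of a binary $k$-network of closed sets \cite[2.2]{BKT14}. This condition makes sense without compactness, and Banakh, Koszto\l owicz and Turek \cite{BKT} named the spaces satisfying it {\em super}. Their main result \cite[Theorem 3]{BKT} concerns {\em $\aleph$-spaces}, that is, regular spaces with a $\sigma$-discrete $k$-network.

\begin{theorem}[Banakh--Koszto\l owicz--Turek]\label{t:old}
In every collectionwise normal $\aleph$-space there is a closed $k$-network which is both binary and $\sigma$-discrete.
\end{theorem}

We show that superness does not depend on the presence of a $\sigma$-discrete $k$-network. A regular space $X$ is
\begin{itemize}
\item {\em $k$-semistratifiable} \cite{Lutzer} if to each open set $V$ one can assign closed sets $V_0\subset V_1\subset\dots\subset V$ so that every compact subset of $V$ lies in some $V_n$, and $U\subset V$ implies $U_n\subset V_n$ for all $n$;
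\item {\em stratifiable} \cite{Ceder}, \cite{Borges} if this can be done so that, in addition, $V=\bigcup_{n\in\w}\Int V_n$.
\end{itemize}
Stratifiable spaces and collectionwise normal $\aleph$-spaces are paracompact and $k$-semistratifiable; see \cite{Grue} for a survey of these classes. Here is our main result.

\begin{theorem}\label{t:main}
Every paracompact $k$-semistratifiable space $X$ is super. Moreover, there is a binary family $\B$ of subsets of $X$ with the following properties.
\begin{enumerate}
\item Each compact set $K\subset X$ is the intersection of a decreasing sequence of finite unions of compact members of $\B$. Hence the compact members of $\B$ form a $k$-network for $X$.
\item If $X$ is an $\aleph$-space, then $\B$ contains a $\sigma$-discrete closed $k$-network.
\item If $X$ is stratifiable, then $\B$ contains a base of the topology.
\item If $X$ is metrizable, then $\B$ contains a $\sigma$-discrete base together with the closures of its members.
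\end{enumerate}
\end{theorem}

Statement (2) recovers Theorem~\ref{t:old}, which is not used in our proof. Statement (1) reaches spaces to which Theorem~\ref{t:old} does not apply: already a CW-complex formed by uncountably many segments with a common end-point fails to be an $\aleph$-space.

\begin{corollary}\label{c:strat}
Every stratifiable space has a binary base and a binary $k$-network of compact sets. In particular, all CW-complexes and all images of metrizable spaces under closed continuous maps are super.
\end{corollary}

Statement (1) mentions only compact sets, so it passes to other topologies, which need not be normal or even regular.

\begin{corollary}\label{c:k}
Let $\tau$ and $\tau'$ be Hausdorff topologies on a set $X$ with the same compact sets. If $(X,\tau)$ is paracompact and $k$-semistratifiable, then $(X,\tau')$ is super.
\end{corollary}

This applies, for instance, to the $k$-coreflection of any stratifiable space or collectionwise normal $\aleph$-space. It also applies to $\ell^1(\Gamma)$ with the weak topology, for any set $\Gamma$, since weakly compact subsets of $\ell^1(\Gamma)$ are norm compact.

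Statement (4) gives an affirmative answer to \cite[Problem 1]{BKT}.

\begin{corollary}\label{c:base}
Every metrizable space has a binary $\sigma$-discrete base.
\end{corollary}

The closest earlier result is van Douwen's construction \cite{Douwen} of a binary base in a compact metrizable space. Passing to dense subspaces, it settles the separable case.

Theorem~\ref{t:main} is proved in Section~\ref{s:main} and the corollaries in Section~\ref{s:cor}. Sections~\ref{s:nets}--\ref{s:covers} prepare a sequence of locally finite covers whose linked subfamilies have common points in prescribed closed discrete sets. A compact set is then enlarged by countably many of these points, and $k$-semistratifiability keeps it compact.

Several ingredients have predecessors. Building a binary family level by level, and using barycentric subdivision to make intersecting sets comparable, are the methods of \cite{Dem} and \cite{BKT}. Repairing a cover by adjoining points to its members is in the spirit of \cite{Mills}. Lemma~\ref{l:cube} is a version of Junnila's theorem on third powers of neighbornets \cite{Jun}, and the exhaustion in Lemma~\ref{key} resembles the proof that semistratifiable spaces are $D$-spaces \cite{BW}.

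Our proof uses paracompactness throughout, and apart from the cases covered by Corollary~\ref{c:k} it leaves the following question open.

\begin{problem}
Is every $\aleph$-space super? Is every $k$-semistratifiable space super?
\end{problem}

\section{Neighbornets in $k$-semistratifiable spaces}\label{s:nets}

Neighborhoods are open unless stated otherwise. A {\em neighbornet} on $X$ is a map $g$ assigning to each point $x\in X$ a neighborhood $g(x)$ of $x$. For $A\subset X$ put $g(A)=\bigcup_{x\in A}g(x)$, and let $g^2(x)=g(g(x))$ and $g^3(x)=g(g^2(x))$. We consider two properties of a sequence $(h_n)_{n\in\w}$ of neighbornets:
\begin{itemize}
\item[(K)] if $V$ is open and $K\subset V$ is compact, then $K\cap h_n(X\setminus V)=\emptyset$ for all but finitely many $n$;
\item[(S)] if $V$ is open and $x\in V$, then $x$ has a neighborhood $O$ such that $O\cap h_n(X\setminus V)=\emptyset$ for all but finitely many $n$.
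\end{itemize}
In a metric space, the open balls $h_n(x)$ of radius $2^{-n}$ centered at $x$ have both properties.

\begin{lemma}\label{l:seq}
Every $k$-semistratifiable space has a sequence of neighbornets with {\rm(K)}, and every stratifiable space has one with {\rm(K)} and {\rm(S)}. Each of these two properties passes from $(h_n)_{n\in\w}$ to $(h_n^3)_{n\in\w}$.
\end{lemma}

\begin{proof}
Given an assignment $V\mapsto(V_n)_{n\in\w}$ as in the definitions, put $h_n(x)=X\setminus(X\setminus\{x\})_n$. If $x\notin V$, then $V_n\subset(X\setminus\{x\})_n$. Thus $V_n\cap h_n(X\setminus V)=\emptyset$, which proves the first assertion.

For the second one it suffices to show that a property shared by $(g_n)$ and $(h_n)$ holds for the neighbornets $x\mapsto h_n(g_n(x))$.

Suppose that (K) fails for them at a pair $K\subset V$. Then for all $n$ in an infinite set $M\subset\w$ there is $y_n\in g_n(X\setminus V)$ with $h_n(y_n)\cap K\ne\emptyset$. By (K) for $(h_n)$, each neighborhood of $K$ contains $y_n$ for all but finitely many $n\in M$. After finitely many numbers are deleted from $M$, the set $K\cup\{y_n:n\in M\}$ is therefore a compact subset of $V$. It meets $g_n(X\setminus V)$ for every $n\in M$, contrary to (K) for $(g_n)$.

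To check (S), let $x\in V$. Choose a neighborhood $O$ of $x$ missing $g_n(X\setminus V)$ for large $n$, and then a neighborhood $O'$ of $x$ missing $h_n(X\setminus O)$ for large $n$. Then $O'$ misses $h_n(g_n(X\setminus V))$ for large $n$.
\end{proof}

Applied to singletons, (K) gives $F=\bigcap_{n\in\w}h_n(F)$ for every closed set $F$. Hence paracompact $k$-semistratifiable spaces are perfectly normal.

\begin{lemma}\label{l:cube}
For every neighbornet $g$ on a $k$-semistratifiable space $X$ there is a closed cover $(Y_k)_{k\in\w}$ of $X$ such that for each $k\in\w$ every point of $X$ has a neighborhood $O$ satisfying
\begin{equation}\label{eq:small}
\overline O\subset g^3(x)\quad\text{for all }x\in O\cap Y_k.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(h_k)_{k\in\w}$ with (K). The sets $X_k=\{x\in X:x\notin h_k(X\setminus g(x))\}$ cover $X$. Put $Y_k=\overline{X_k}$. Given $k\in\w$ and $y\in X$, choose a neighborhood $O$ of $y$ with $\overline O\subset g(y)\cap h_k(y)$. If $x\in O\cap Y_k$, then $O\cap g(x)$ contains a point $x'\in X_k$. Since $x'\in h_k(y)$ and $x'\notin h_k(X\setminus g(x'))$, we have $y\in g(x')$. Therefore $\overline O\subset g(y)\subset g^2(x')\subset g^3(x)$.
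\end{proof}

\section{Locally finite families in paracompact spaces}\label{s:para}

This section contains two standard constructions, in the form in which we need them. Local finiteness and discreteness of indexed families are understood with respect to the indices.

\begin{lemma}\label{l:bary}
Let $C$ be a closed subset of a paracompact space $X$, and let $\mathcal O$ be a family of open sets covering $C$. There are a partially ordered set $S$, which is a countable union of antichains, a locally finite family of open sets $(U_s)_{s\in S}$, and closed sets $H_s\subset U_s$ such that
\begin{enumerate}
\item each $U_s$ is contained in a member of $\mathcal O$;
\item the sets $\Int H_s$ cover $C$, and each of them meets $C$;
\item if $H_s\cap H_t\ne\emptyset$, then $s$ and $t$ are comparable;
\item if $s\le t$, then $U_t\subset U_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(V_i)_{i\in I}$ be a locally finite open cover of $X$ refining $\mathcal O\cup\{X\setminus C\}$, and let $(\varphi_i)_{i\in I}$ be a partition of unity with $\varphi_i=0$ outside $V_i$. For a finite nonempty set $s\subset I$ put
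$$U_s=\bigcap_{i\in s}V_i\quad\text{and}\quad P_s=\Big\{x\in X:\min_{i\in s}\varphi_i(x)>\sup_{i\in I\setminus s}\varphi_i(x)\Big\},$$
where $\sup\emptyset=0$. The family $(U_s)$ is locally finite. The sets $P_s\subset U_s$ are open, and they cover $X$ because $x\in P_s$ for $s=\{i:\varphi_i(x)>0\}$. If $i\in s\setminus t$ and $j\in t\setminus s$, then $\varphi_i>\varphi_j$ on $P_s$ and $\varphi_j>\varphi_i$ on $P_t$, so $P_s\cap P_t=\emptyset$.

By the shrinking theorem for point-finite open covers of normal spaces \cite[1.5.18]{Eng}, there are closed sets $H_s\subset P_s$ whose interiors cover $X$. Let $S=\{s:C\cap\Int H_s\ne\emptyset\}$, ordered by inclusion. Its elements of a fixed cardinality form an antichain, and (2)--(4) are clear. If $i\in s\in S$, then $V_i$ meets $C$ and hence lies in a member of $\mathcal O$. This gives (1).
\end{proof}

\begin{lemma}\label{l:swell}
Let $(V_s)_{s\in S}$ be a locally finite family of open sets in a paracompact space $X$, and let $E_s\subset V_s$ be closed. There are closed sets $E'_s$ and open sets $V'_s$ such that
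$$E_s\subset\Int E'_s\subset E'_s\subset V'_s\subset\overline{V'_s}\subset V_s,$$
and $V'_s\cap V'_t\ne\emptyset$ implies $E_s\cap E_t\ne\emptyset$.
\end{lemma}

\begin{proof}
The sets $O_y=X\setminus\bigcup\{E_s:y\notin E_s\}$, $y\in X$, form an open cover of $X$. By paracompactness \cite[5.1.12]{Eng}, there is an open cover $\V$ such that every star $\St(x,\V)$ lies in some $O_y$. If $x\in\St(E_s,\V)\cap\St(E_t,\V)$ and $\St(x,\V)\subset O_y$, then $O_y$ meets both $E_s$ and $E_t$, so $y\in E_s\cap E_t$. It remains to choose $E'_s$ and $V'_s$ by normality, with $\overline{V'_s}\subset V_s\cap\St(E_s,\V)$.
\end{proof}

\section{A Key Lemma}\label{s:key}

\begin{lemma}\label{key}
Let $g$ be a neighbornet on a paracompact $k$-semistratifiable space $X$. There are a locally finite family of open sets $(U_t)_{t\in T}$, a closed cover $(G_t)_{t\in T}$ of $X$ with $G_t\subset U_t$, and finite nonempty sets $W_t\subset G_t$ such that
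\begin{itemize}
\item[(a)] $\overline{U_t}\subset g^3(w)$ for all $t\in T$ and $w\in W_t$;
\item[(b)] if $W_t\cap G_s\ne\emptyset$, then $U_t\subset U_s$;
\item[(c)] if $L\subset T$ is finite and nonempty and $(G_s)_{s\in L}$ is linked, then $W_t\cap\bigcap_{s\in L}G_s\ne\emptyset$ for some $t\in L$;
\item[(d)] $T$ is a countable union of sets $A$ for which the family $(G_t)_{t\in A}$ is disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
Take the closed cover $(Y_k)_{k\in\w}$ from Lemma~\ref{l:cube}. Call an open set $O$ {\em $k$-small} if it satisfies \eqref{eq:small}. Open subsets of $k$-small sets are $k$-small. Let $Z_{2k}$ be the set of non-isolated points of the subspace $Y_k$, and let $Z_{2k+1}=Y_k$. All these sets are closed in $X$.

We first construct a preliminary cover $(H_t)_{t\in T}$. By induction on $j\in\w$ we define pairwise disjoint partially ordered sets $S_j$, locally finite open families $(U_t)_{t\in S_j}$ and closed sets $H_t\subset U_t$. Suppose that this has been done below $j$. Put
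$$S_{<j}=\bigcup_{i<j}S_i,\qquad\Omega_j=\bigcup_{s\in S_{<j}}\Int H_s,\qquad C_j=Z_j\setminus\Omega_j,\qquad k=\lfloor j/2\rfloor.$$
By perfect normality, $\Omega_j=\bigcup_{m\in\w}\Omega_{j,m}$ for some open sets with $\overline{\Omega_{j,m}}\subset\Omega_j$. The family $(U_s)_{s\in S_{<j}}$ is locally finite, so each $x\in C_j$ has a neighborhood $O_x$ such that
\begin{itemize}
\item[(i)] $O_x$ is $k$-small;
\item[(ii)] for each $s\in S_{<j}$, we have $O_x\subset U_s$ if $x\in H_s$, and $O_x\cap H_s=\emptyset$ if $x\notin H_s$;
\item[(iii)] $O_x\cap\Omega_{i,m}=\emptyset$ for all $i,m\le j$.
\end{itemize}

If $j$ is even, let $S_j$ and the sets $U_t,H_t$ be given by Lemma~\ref{l:bary}, applied to $C_j$ and $\{O_x:x\in C_j\}$. This ensures $Z_j\subset\Omega_{j+1}$.

If $j$ is odd, then $Z_{j-1}\subset\Omega_j$, so the closed set $C_j$ consists of isolated points of $Y_k$ and is discrete. Enumerate it without repetitions as $\{x_t:t\in S_j\}$, and make $S_j$ an antichain. By collectionwise normality, there are a discrete family of open sets $U_t\subset O_{x_t}$ and closed sets $H_t\subset U_t$ with $x_t\in\Int H_t$. Again $Z_j\subset\Omega_{j+1}$.

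Let $T=\bigcup_{j\in\w}S_j$. Extend the orders of the sets $S_j$ by putting $s<t$ whenever $s\in S_i$, $t\in S_j$ and $i<j$. Then $T$ is a countable union of antichains. Call $t\in S_j$ {\em even} or {\em odd} according to the parity of $j$, and write $k(t)=\lfloor j/2\rfloor$.

\begin{claim}\label{cl:order}
The sets $H_t$ cover $X$, and the family $(U_t)_{t\in T}$ is locally finite. If $H_s\cap H_t\ne\emptyset$, then $s$ and $t$ are comparable, and if moreover $s\le t$, then $U_t\subset U_s$.
\end{claim}

\begin{proof}
Since $Y_k\subset\Omega_{2k+2}$, the open sets $\Omega_{i,m}$ cover $X$, and so do the sets $H_t$. By (iii), $\Omega_{i,m}$ misses $U_t$ for all $t\in S_j$ with $j\ge\max\{i,m\}$. This proves local finiteness.

If $s,t$ lie in the same $S_j$, the last assertion holds by construction. Let $t\in S_j$ and $s\in S_{<j}$, and take $x\in C_j$ with $U_t\subset O_x$. If $H_s$ meets $H_t$, then it meets $O_x$, and (ii) gives $x\in H_s$ and $U_t\subset O_x\subset U_s$.
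\end{proof}

Call a finite nonempty set $Q\subset T$ a {\em clique} if $(H_s)_{s\in Q}$ is linked. By Claim~\ref{cl:order}, each clique is a chain. A clique with greatest element $t$ is contained in
$$R_t=\{s\le t:H_s\cap H_t\ne\emptyset\}.$$
This set is finite, because $\emptyset\ne U_t\subset U_s$ for all $s\in R_t$. If $t$ is odd, then (ii) shows that $x_t\in H_s$ for all $s\in R_t$, so $R_t$ is itself a clique.

For even $t$ let $\Q_t$ be the family of all cliques with greatest element $t$. For odd $t$ let $\Q_t=\{R_t\}$. The families $\Q_t$ are finite, nonempty and pairwise disjoint, and every clique with greatest element $t$ is contained in a member of $\Q_t$. Put $\Q=\bigcup_{t\in T}\Q_t$.

\begin{claim}\label{cl:points}
There are pairwise distinct points $w_Q$, $Q\in\Q$, such that $w_Q\in Y_{k(t)}\cap\Int H_t$ for $Q\in\Q_t$.
\end{claim}

\begin{proof}
Note that any set obtained by choosing finitely many points from each $H_t$ is closed and discrete. For odd $t$ put $w_{R_t}=x_t$. These points are distinct, since $C_j\subset\Omega_{j+1}\setminus\Omega_j$ for every $j$.

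Split the even elements of $T$ into antichains $A_0,A_1,\dots$ and treat these in turn. When we come to $A_m$, the points already chosen form a closed discrete set $D$. For $t\in A_m$ the open set $\Int H_t$ contains a non-isolated point of $Y_{k(t)}$. Hence $(Y_{k(t)}\cap\Int H_t)\setminus D$ is infinite, and we can choose in it distinct points $w_Q$ for $Q\in\Q_t$. Different elements of $A_m$ receive different points, because the family $(H_t)_{t\in A_m}$ is disjoint.
\end{proof}

The set $\{w_Q:Q\in\Q\}$ is closed and discrete, so its points have pairwise disjoint neighborhoods $N_Q\subset H_{\max Q}$. For $t\in T$ define
$$G_t=\Big(H_t\setminus\bigcup\{N_Q:Q\in\Q,\ t\notin Q\}\Big)\cup\{w_Q:t\in Q\in\Q\},\qquad W_t=\{w_Q:Q\in\Q_t\}.$$
The sets $G_t$ are closed and $W_t\subset G_t$. If $t\in Q\in\Q$, then $w_Q\in U_{\max Q}\subset U_t$ by Claim~\ref{cl:order}, so $G_t\subset U_t$. The sets $G_t$ cover $X$: we have $N_Q\subset G_{\max Q}$, and a point of $H_t$ lying in no $N_Q$ belongs to $G_t$. The definition also gives
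\begin{equation}\label{eq:type}
w_Q\in G_s\iff s\in Q,
\end{equation}
and consequently
\begin{equation}\label{eq:graph}
G_s\cap G_t\ne\emptyset\ \Longrightarrow\ H_s\cap H_t\ne\emptyset.
\end{equation}
Indeed, a common point of $G_s$ and $G_t$ either lies in $H_s\cap H_t$ or equals some $w_Q$, and in the latter case $s$ and $t$ belong to the clique $Q$.

Condition (a) holds because $U_t$ is $k(t)$-small and $W_t\subset U_t\cap Y_{k(t)}$. If $Q\in\Q_t$ and $w_Q\in G_s$, then $s\in Q\subset R_t$ by \eqref{eq:type}, so $U_t\subset U_s$. This is (b). A set $L$ as in (c) is a clique by \eqref{eq:graph}. If $t=\max L$ and $L\subset Q\in\Q_t$, then $w_Q\in W_t\cap\bigcap_{s\in L}G_s$, which proves (c). Finally, (d) follows from \eqref{eq:graph} and Claim~\ref{cl:order}, since $T$ is a countable union of antichains.
\end{proof}

\section{A sequence of open covers}\label{s:covers}

We now apply Lemma~\ref{key} infinitely many times. Between two applications all sets constructed so far are enlarged by Lemma~\ref{l:swell}, so that in the limit they become open.

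\begin{proposition}\label{p:covers}
Let $X$ be a paracompact $k$-semistratifiable space. For each $n\in\w$ let $h_n$ be a neighbornet on $X$ and $\N_n$ a discrete family of closed sets. There are pairwise disjoint sets $T_n$, $n\in\w$, and for each $t\in T=\bigcup_{n\in\w}T_n$ open sets $B_t,U_t$ and a finite nonempty set $W_t$ with
$$W_t\subset B_t\subset\overline{B_t}\subset U_t,$$
such that the following hold, where $|t|=n$ means $t\in T_n$.
\begin{itemize}
\item[(P1)] For each $n$, the family $(U_t)_{t\in T_n}$ is locally finite and $(B_t)_{t\in T_n}$ is a $\sigma$-discrete cover of $X$.
\item[(P2)] $U_t\subset h_{|t|}^3(w)$ for all $w\in W_t$.
\item[(P3)] If $N\in\N_m$, $m\le|t|$ and $N\cap U_t\ne\emptyset$, then $W_t\subset N$.
\item[(P4)] If $|s|<|t|$ and $x\in W_s\cap\overline{U_t}$, then $W_t=\{x\}$.
\item[(P5)] If $|s|\le|t|$ and $W_t\cap\overline{B_s}\ne\emptyset$, then $U_t\subset U_s$.
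\item[(P6)] If $L\subset T$ is finite and nonempty and $(\overline{B_s})_{s\in L}$ is linked, then there is $t\in L$ with $|t|=\max_{s\in L}|s|$ and $W_t\cap\bigcap_{s\in L}B_s\ne\emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
We proceed by induction on $n$. At the beginning of step $n$ we have, for each $m<n$, the set $T_m$ and a locally finite open family $(U_s)_{s\in T_m}$. For each $s$ with $|s|<n$ we also have a finite set $W_s$, a closed set $E_s^n$ and an open set $V_s^n$ with $W_s\subset E^n_s\subset V^n_s\subset U_s$. The family
$$\C_n=\{E^n_s:|s|<n\}\cup\big\{\{x\}:x\in W_s,\ |s|<n\big\}\cup\bigcup_{m\le n}\N_m$$
is locally finite and consists of closed sets. Hence the formula
$$p_n(x)=\bigcap\{U_s:|s|<n,\ x\in U_s\}\setminus\bigcup\{C\in\C_n:x\notin C\}$$
defines a neighbornet (the intersection of the empty family being $X$). If $y\in p_n(x)$, then $p_n(y)\subset p_n(x)$, so $p_n^3=p_n$.

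Apply Lemma~\ref{key} to the neighbornet $x\mapsto h_n(x)\cap p_n(x)$. We obtain a new index set $T_n$ and sets $W_t\subset G_t\subset U_t$, $t\in T_n$. By Lemma~\ref{key}(a),
\begin{equation}\label{eq:in}
\overline{U_t}\subset h_n^3(w)\cap p_n(w)\quad\text{for all }t\in T_n\text{ and }w\in W_t.
\end{equation}
By the definition of $p_n$, it follows that
\begin{equation}\label{eq:trap}
t\in T_n,\ \ C\in\C_n,\ \ C\cap\overline{U_t}\ne\emptyset\quad\Longrightarrow\quad W_t\subset C.
\end{equation}
The set $D_n=\bigcup_{t\in T_n}W_t$ is closed and discrete. For $t\in T_n$ put
$$E^n_t=G_t\quad\text{and}\quad V^n_t=U_t\setminus(D_n\setminus G_t).$$
Now apply Lemma~\ref{l:swell} to the pairs $E^n_s\subset V^n_s$ with $|s|\le n$, and denote the resulting sets by $E^{n+1}_s$ and $V^{n+1}_s$. This completes step $n$.

For $s\in T$ let $B_s=\bigcup_{n\ge|s|}E^n_s$. This set contains $G_s$, and it is open because $E^n_s\subset\Int E^{n+1}_s$. As $n$ grows, the sets $E^n_s$ increase and the sets $V^n_s$ decrease. Therefore
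$$\overline{B_s}\subset\overline{V^{n+1}_s}\subset V^n_s\subset U_s\quad\text{for all }n\ge|s|.$$
In particular $\overline{B_s}\subset V^{n+1}_s$, and the last assertion of Lemma~\ref{l:swell} gives
\begin{equation}\label{eq:back}
|s|,|t|\le n,\ \ \overline{B_s}\cap\overline{B_t}\ne\emptyset\quad\Longrightarrow\quad E^n_s\cap E^n_t\ne\emptyset.
\end{equation}

By \eqref{eq:back} and Lemma~\ref{key}(d), each $T_n$ is a countable union of sets $A$ for which $(\overline{B_t})_{t\in A}$ is disjoint. A locally finite disjoint family of closed sets is discrete, so (P1) holds. Condition (P2) follows from \eqref{eq:in}, and (P3) and (P4) follow from \eqref{eq:trap}.

To prove (P5), let $n=|t|$ and $w\in W_t\cap\overline{B_s}$. If $|s|<n$, then $w\in U_s$, and \eqref{eq:in} gives $U_t\subset p_n(w)\subset U_s$. If $|s|=n$, then $w\in D_n\cap V^n_s\subset G_s$, and Lemma~\ref{key}(b) applies.

To prove (P6), let $n=\max_{s\in L}|s|$. By \eqref{eq:back}, the family $(E^n_s)_{s\in L}$ is linked. Lemma~\ref{key}(c) provides $t\in L\cap T_n$ and a point $w\in W_t$ lying in $G_s\subset B_s$ for all $s\in L\cap T_n$. For $s\in L\setminus T_n$ the set $E^n_s\in\C_n$ meets $E^n_t=G_t$, so $w\in E^n_s\subset B_s$ by \eqref{eq:trap}.
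\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $X$ be a paracompact $k$-semistratifiable space. Fix a sequence of neighbornets $(h_n)_{n\in\w}$ with (K). If $X$ is stratifiable, choose it to satisfy (S) as well. If $X$ is metrizable, let $h_n(x)$ be the open ball of radius $2^{-n}$ about $x$ in a compatible metric. By Lemma~\ref{l:seq}, the sequence $(h_n^3)_{n\in\w}$ has (K), and it has (S) if $X$ is stratifiable.

If $X$ is an $\aleph$-space, use regularity to fix a closed $k$-network $\bigcup_{n\in\w}\N_n$ with each $\N_n$ discrete. Otherwise let all $\N_n$ be empty. Take $T_n,B_t,U_t,W_t$ from Proposition~\ref{p:covers}.

Call a set $A\subset X$ {\em $n$-saturated} if $W_t\subset A$ whenever $|t|\ge n$ and $A\cap\overline{B_t}\ne\emptyset$. The required family is
$$\B=\big\{A\cap B_s,\ A\cap\overline{B_s}\ :\ s\in T,\ A\subset X\text{ is $|s|$-saturated}\big\}.$$

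\begin{claim}\label{cl:binary}
The family $\B$ is binary.
\end{claim}

\begin{proof}
Let $M_1,\dots,M_l\in\B$ form a linked family. For each $i$ there are $s_i\in T$ and an $|s_i|$-saturated set $A_i$ with $A_i\cap B_{s_i}\subset M_i\subset A_i\cap\overline{B_{s_i}}$. By (P6), there are an index $j$ with $|s_j|=\max_i|s_i|$ and a point $w\in W_{s_j}\cap\bigcap_iB_{s_i}$. For each $i$ we have $A_i\cap\overline{B_{s_j}}\supset M_i\cap M_j\ne\emptyset$. Since $A_i$ is $|s_i|$-saturated, $w\in A_i$. Thus $w\in M_i$ for all $i$.
\end{proof}

For $A\subset X$ and $n\in\w$ put
$$A[n]=A\cup\bigcup\{W_t:|t|\ge n,\ U_t\cap A\ne\emptyset\}.$$

\begin{claim}\label{cl:hull}
The set $A[n]$ is $n$-saturated.
\end{claim}

\begin{proof}
Let $|s|\ge n$ and $x\in A[n]\cap\overline{B_s}$. If $x\in A$, then $U_s$ meets $A$, so $W_s\subset A[n]$. Otherwise $x\in W_t$ for some $t$ such that $U_t$ meets $A$. If $|t|\ge|s|$, then $U_t\subset U_s$ by (P5), and again $U_s$ meets $A$. If $|t|<|s|$, then $W_s=\{x\}\subset A[n]$ by (P4).
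\end{proof}

By (P2), for every set $A$, every open set $V\supset A$ and every $n\in\w$,
\begin{equation}\label{eq:hull}
A\cap h_m^3(X\setminus V)=\emptyset\text{ for all }m\ge n\quad\Longrightarrow\quad A[n]\subset V.
\end{equation}
Indeed, if $|t|=m\ge n$ and $W_t\not\subset V$, then $U_t\subset h^3_m(X\setminus V)$, so $U_t$ misses $A$.

\smallskip
{\em Proof of} (1). Let $K\subset X$ be compact. The sets $K[n]$ decrease. By (P1), for each $m$ only finitely many $U_t$ with $t\in T_m$ meet $K$. Hence $K[n]\setminus K[m]$ is finite for all $n\le m$. By (K) and \eqref{eq:hull}, every neighborhood of $K$ contains $K[m]$ for large $m$. It follows that each $K[n]$ is compact and that $\bigcap_{n\in\w}K[n]=K$.

By Claim~\ref{cl:hull}, the compact sets $K[n]\cap\overline{B_s}$, $s\in T_n$, belong to $\B$. By (P1), they cover $K[n]$ and only finitely many of them are nonempty. So each $K[n]$ is a finite union of compact members of $\B$, and these members form a $k$-network. Compact sets are closed, so $X$ is super.

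\smallskip
{\em Proof of} (2). By (P3), every $N\in\N_n$ is $n$-saturated. Therefore
$$\{N\cap\overline{B_s}:n\in\w,\ N\in\N_n,\ s\in T_n\}$$
is a subfamily of $\B$. Its members are closed, and it is $\sigma$-discrete by (P1). Let $K$ be a compact subset of an open set $V$. Cover $K$ by finitely many sets $N\subset V$ from $\bigcup_{n\in\w}\N_n$. If such an $N$ belongs to $\N_n$, then $K\cap N$ is covered by finitely many sets $N\cap\overline{B_s}$ with $s\in T_n$. Thus this subfamily is a $k$-network.

\smallskip
{\em Proof of} (3). Let $X$ be stratifiable. By (S) and \eqref{eq:hull},
\begin{itemize}
\item[$(*)$] each point of an open set $V$ has a neighborhood $O$ such that $O[n]\subset V$ for all large $n$.
\end{itemize}
Fix an open set $V$ and a point $x\in V$. Put $W=\bigcup_{t\in T}W_t$, and for each $y\in W$ fix a number $m_y$ such that $y\in W_r$ for some $r\in T_{m_y}$.

\begin{claim}\label{cl:blob}
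Each $y\in W\cap V$ has a neighborhood $O_y$ such that the set $A_y=O_y[m_y+1]$ lies in $V$, and $y\in\overline{B_s}$ whenever $|s|\le m_y$ and $\overline{B_s}$ meets $A_y$.
\end{claim}

\begin{proof}
The set $V'=V\setminus\bigcup\{\overline{B_s}:|s|\le m_y,\ y\notin\overline{B_s}\}$ is a neighborhood of $y$, and we need $A_y\subset V'$. By $(*)$, there are a neighborhood $O'$ of $y$ and a number $l>m_y$ with $O'[l]\subset V'$. Put
$$O_y=O'\setminus\bigcup\{\overline{U_t}:m_y<|t|<l,\ y\notin\overline{U_t}\}.$$
If $m_y<|t|<l$ and $U_t$ meets $O_y$, then $y\in\overline{U_t}$, so $W_t=\{y\}$ by (P4). Therefore $A_y\subset O'[l]\subset V'$.
\end{proof}

Choose a neighborhood $O$ of $x$ and a number $n$ with $O[n]\subset V$. Define subsets of $V$ by
$$A^0=O[n],\qquad A^{i+1}=A^i\cup\bigcup\{A_y:y\in A^i\cap W\},\qquad A=\bigcup_{i\in\w}A^i.$$
The set $A^0$ is $n$-saturated by Claim~\ref{cl:hull}. Suppose that $A^i$ is $n$-saturated, $|s|\ge n$, and $\overline{B_s}$ meets $A_y$ for some $y\in A^i\cap W$. If $|s|>m_y$, then $W_s\subset A_y$ by Claim~\ref{cl:hull}. If $|s|\le m_y$, then $y\in A^i\cap\overline{B_s}$ by Claim~\ref{cl:blob}, so $W_s\subset A^i$. By induction all sets $A^i$ are $n$-saturated, and hence so is $A$.

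Since $A^0\subset O\cup W$ and $A_y\subset O_y\cup W$, we have $A=O\cup\bigcup_{y\in A\cap W}O_y$. Thus $A$ is open. For $s\in T_n$ with $x\in B_s$, the set $A\cap B_s$ is an open member of $\B$ which contains $x$ and lies in $V$.

\smallskip
{\em Proof of} (4). The set $X$ is $n$-saturated for all $n$, so $\B$ contains all sets $B_s$ and $\overline{B_s}$. If $X$ is metrizable, then (P1) and (P2) show that $(B_s)_{s\in T_n}$ is a $\sigma$-discrete open cover by sets of diameter at most $6\cdot2^{-n}$. Hence $\{B_s:s\in T\}$ is a $\sigma$-discrete base. This completes the proof of Theorem~\ref{t:main}.\qed

\section{Proofs of the corollaries}\label{s:cor}

Subfamilies of binary families are binary, so Corollary~\ref{c:base} is contained in Theorem~\ref{t:main}(4). Corollary~\ref{c:strat} follows from Theorem~\ref{t:main}(1) and (3) and three known facts \cite{Ceder}, \cite{Borges}: stratifiable spaces are paracompact, CW-complexes and metrizable spaces are stratifiable, and closed continuous images of stratifiable spaces are stratifiable.

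\smallskip
To prove Corollary~\ref{c:k}, apply Theorem~\ref{t:main} to $(X,\tau)$ and let $\mathcal K$ be the family of compact members of $\B$. It is binary, and its members are $\tau'$-compact and hence $\tau'$-closed. Let $K$ be a compact subset of a set $V\in\tau'$. By Theorem~\ref{t:main}(1), $K$ is the intersection of a decreasing sequence of finite unions of members of $\mathcal K$. These unions are compact in the Hausdorff topology $\tau'$, so one of them lies in $V$. Thus $\mathcal K$ is a $k$-network for $(X,\tau')$.

\smallskip
Finally, we check that Theorem~\ref{t:main} contains Theorem~\ref{t:old}. Let $X$ be a collectionwise normal $\aleph$-space with a closed $k$-network $\bigcup_{n\in\w}\N_n$, where each $\N_n$ is discrete. The sets
$$V_n=\bigcup\{N\in\N_0\cup\dots\cup\N_n:N\subset V\}$$
show that $X$ is $k$-semistratifiable. Every open cover of $X$ has a $\sigma$-discrete closed refinement, which collectionwise normality expands to a $\sigma$-discrete open refinement. Hence $X$ is paracompact \cite[5.1.11]{Eng}, and Theorem~\ref{t:main}(2) applies.

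\end{document}
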